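\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\spn}{\operatorname{span}}

\title{Optimal Diagonal and Lower-Triangular Pseudo-Mass Matrices for $hp$ Triangular and Simplicial Finite Element Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-mass matrix is $k$-exact if it projects polynomials of degree $k$ without error. Appleton and Helenbrook proved that the triangular element of degree $p$ has no $(p-1)$-exact diagonal pseudo-mass matrix in any continuous basis. We find the optimal degree of exactness. It is $p-2$ for $2\le p\le5$ and $p-3$ for $p\ge6$, and it is always attained with a positive diagonal. In particular, the cubic, quartic and quintic triangles can be mass lumped without enrichment and with optimal convergence. On the $d$-simplex the optimal degree is $p-d-1$ for $p\ge2d+2$. We determine it in all other cases too, except for two values of $p$ in each dimension $d\ge4$. Finally, we construct a $(p-1)$-exact lower-triangular pseudo-mass matrix on triangles for every $p$, and show that none exists when $d\ge3$ and $p\ge3$.
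\end{abstract}

\noindent\textbf{AMS subject classifications.} 65M60, 65N30, 65D30

\section{Introduction}

An explicit continuous finite element simulation solves a mass matrix system at every time step. On quadrilaterals and hexahedra, the spectral element method makes this solve trivial by replacing the mass matrix with a diagonal one obtained from Gauss--Lobatto quadrature \cite{KS}. With elements of degree $p$, the replacement still projects polynomials of degree $p-1$ exactly; it is \emph{$(p-1)$-exact}.

Triangles have no analogous rule, as shown by Helenbrook \cite{H} and in stronger form by Xu \cite{Xu}. The usual remedy is to enrich the element with bubble functions of higher degree and search for a positive nodal quadrature rule \cite{CJRT}. Geevers, Mulder and van der Vegt \cite{GMV} showed that such a rule gives optimal convergence if it is exact for products of element functions with polynomials of degree $p-2$. These rules have been found one degree at a time; see \cite{Mu} for their present status. Other approaches precondition the mass matrix \cite{AJ} or approximate its inverse \cite{KSW}. Appleton and Helenbrook \cite{AH} kept the standard polynomial space and allowed any basis suitable for continuous elements, nodal or not. They proved that a $(p-1)$-exact diagonal matrix still does not exist. They also gave a $(p-1)$-exact lower-triangular matrix for $p=3$, and left its extension to higher order open.

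This paper determines how accurate a diagonal matrix can be in the setting of \cite{AH}. Let $k^*(p,d)$ be the largest attainable degree of exactness on the $d$-simplex, so that the theorem of \cite{AH} reads $k^*(p,2)\le p-2$. We prove (Theorem~\ref{thm:main}) that
\[
k^*(p,d)=\begin{cases}p-d,& d\le p\le 2d+1,\\ p-d-1,& p\ge 2d+2,\end{cases}
\]
with the possible exception of $p\in\{2d,2d+1\}$ when $d\ge4$. Triangles and tetrahedra are thus settled for every $p$. The drop at $p=2d+2$ is caused by the symmetry of a diagonal matrix and is not detected by counting constraints. On triangles the optimal matrices can be taken positive, and for $p=3,4,5$ they give convergence of order $p+1$.

Giving up symmetry removes the obstruction on triangles. We construct a $(p-1)$-exact lower-triangular matrix for every $p$, invertible on any triangulation by $p+1$ local sweeps (Theorem~\ref{thm:LT}). This answers the question left in \cite{AH}. We also show that no such matrix exists on tetrahedra or higher simplices when $p\ge3$ (Theorem~\ref{thm:noLT}).

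\section{High-Order Continuous Explicit Finite Elements}

\subsection{Bases for Continuous Methods}\label{sec:bases}

Let $K$ be a simplex of dimension $d\ge2$, with vertices $v_0,\dots,v_d$ and barycentric coordinates $\lambda_0,\dots,\lambda_d$. A \emph{face} $G$ is any subsimplex, including $K$, and $|G|$ is its number of vertices. A \emph{facet} has $d$ vertices. Let $\T_G(p)$ be the polynomials of degree at most $p$ on $G$, with $\T_G(p)=\{0\}$ for $p<0$, and put
\[
b_G=\prod_{v_i\in G}\lambda_i,\qquad \B_G(p)=b_G\,\T_G(p-|G|).
\]
Thus $\B_G(p)$ consists of the polynomials on $G$ that vanish on its boundary. We write $(u,v)_G$ for the mean of $uv$ over $G$. The subscript is dropped from $\T_K$ and $(\cdot,\cdot)_K$. Forms defined on a face are applied to functions on $K$ by restriction.

A basis $\{\psi_i\}$ of $\T(p)$ is \emph{continuous} if each $\psi_i$ belongs to a face $G$ and lies in $b_G\T(p-|G|)$, and the traces on $G$ of the functions belonging to $G$ form a basis of $\B_G(p)$. For $d=2$ these are the bases of vertex, edge and interior functions considered in \cite{AH}. Let $\ell_i(u)$ be the coefficient of $\psi_i$ in $u$. A function belonging to $G$ vanishes on all faces that do not contain $G$. Hence, if $\psi_i$ belongs to $G$, then $\ell_i(u)$ depends only on $u|_G$.

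Conversely, suppose each face $G$ is given functionals on $\T_G(p)$ that restrict to a basis of the dual of $\B_G(p)$. By induction on dimension, a polynomial vanishes on a face whenever it is annihilated by the functionals of that face and its subfaces. So the functionals are unisolvent and their dual basis is continuous.

\subsection{Pseudo-Mass Matrices}

As in \cite{AH}, a \emph{pseudo-mass matrix} is any nonsingular real matrix $M$, and it is \emph{$k$-exact} for a continuous basis if
\begin{equation}\label{eq:exact}
(f,\psi_i)=\sum_jM_{ij}\,\ell_j(f)\qquad\text{for all } i \text{ and all } f\in\T(k).
\end{equation}
Let $k^*(p,d)$ be the largest $k\le p$ for which some continuous basis has a $k$-exact diagonal matrix $D=\operatorname{diag}(D_i)$. The Bernstein basis with $D_i=(1,\psi_i)>0$ is $0$-exact, so $k^*\ge0$.

Our nonexistence results concern a single element and assume no symmetry of the basis. Our constructions assemble on any conforming mesh of affine simplices. In the diagonal ones, the functionals and entries attached to a face depend only on that face and an ordering of its vertices, which a global vertex numbering supplies. The assembled entry is $D_i$ times the total volume of the elements containing the face.

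\subsection{Warped Coordinates}

We use coordinates of Dubiner's type \cite{D}. Given a vertex $v$ with opposite facet $F$, write $x=(1-\rho)v+\rho\theta$ with $\rho\in[0,1]$ and $\theta\in F$. The space $\T(p)$ consists of the sums $f=\sum_{i\le p}\rho^if_i(\theta)$ with $f_i\in\T_F(i)$, and
\begin{equation}\label{eq:cone}
\bigl(f,R(\rho)\chi(\theta)\bigr)=\sum_i\langle R,\rho^i\rangle\,(f_i,\chi)_F,\qquad
\langle R,S\rangle=d\int_0^1RS\,\rho^{d-1}\,d\rho .
\end{equation}

\begin{lemma}\label{lem:radial}
Let $0\le j\le n$ and $c\ge0$. There is a unique $R\in\spn\{\rho^{j+c},\dots,\rho^{n+c}\}$ with prescribed moments $\langle R,\rho^i\rangle$, $j\le i\le n$. If these moments all equal $1$, then $R(1)=\frac1d\sum_{i=j}^n(2i+c+d)$.
\end{lemma}

\begin{proof}
The moment matrix is a Gram matrix, hence invertible. Write $R=\sum r_i\rho^{i+c}$. If all the moments equal $1$, comparing zeros and poles gives
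\[
1-\langle R,\rho^z\rangle=1-\sum_{i=j}^n\frac{d\,r_i}{z+i+c+d}=\prod_{i=j}^n\frac{z-i}{z+i+c+d}.
\]
Now compare the coefficients of $1/z$ at infinity.
\end{proof}

\section{Diagonal Pseudo-Mass Matrices}

Throughout this section $p\ge d$, $n=p-d$, and
\[
\V=\{q\in\T(n): (b_Kq,g)=0\text{ for all }g\in\T(n-1)\}.
\]
Thus $\T(n)=\T(n-1)\oplus\V$.

\subsection{No $(p-d)$-exact Diagonal Method for $p\ge2d+2$}

Let $F$ be the facet opposite $v_0$. Let $\V_F^j$ be the orthogonal complement of $\T_F(j-1)$ in $\T_F(j)$ for the weight $b_F$.

\begin{lemma}\label{lem:facet}
Restriction to $F$ maps $\V$ bijectively onto $\T_F(n)$. If $q\in\V$ has trace $h\in\V_F^j$, then
\begin{equation}\label{eq:facet}
(b_Fq,g)=\gamma_j\,(b_Fh,g)_F\quad\text{for all }g\in\T(n),\qquad\text{where }\ \gamma_j^{-1}=\frac2d\sum_{i=j}^n(i+d).
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in\V_F^j$ with $j\le n$. Take $R$ from Lemma~\ref{lem:radial} with $c=d$ and unit moments, so that $R(1)=\gamma_j^{-1}$. Then $q=\gamma_j\rho^{-d}R(\rho)h(\theta)$ lies in $\T(n)$ and has trace $h$, and $b_Fq=\gamma_jR(\rho)(b_Fh)(\theta)$. In \eqref{eq:cone} the terms with $i<j$ vanish by orthogonality, and the others add up to \eqref{eq:facet}. Taking $g\in\lambda_0\T(n-1)$ shows that $q\in\V$. So restriction is onto, and the two spaces have the same dimension.
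\end{proof}

The first step of the next proof is a short form of the argument in \cite{AH}.

\begin{theorem}\label{thm:upper}
We have $k^*(p,d)\le p-d$. If $p\ge2d+2$, then $k^*(p,d)\le p-d-1$.
\end{theorem}

\begin{proof}
Let $D$ be $k$-exact, and let $\psi_i=b_Fq_i$, $q_i\in\T(n)$, be the basis functions belonging to $F$. Their coefficients vanish on $\lambda_0\T(k-1)$, so by \eqref{eq:exact} each $\psi_i$ is orthogonal to that space. If $k>n$ this gives $(b_Fq_i,\lambda_0q_i)=0$, which is impossible.

Now suppose $k=n\ge d+2$. The same orthogonality says that $q_i\in\V$. Summing over the functions belonging to $F$, define
\[
Af=\sum_iD_i^{-1}(f,\psi_i)\,\psi_i\ \in\ b_F\V .
\]
Clearly $(Af,g)=(f,Ag)$. For $f\in\T(n)$ we have $Af=\sum_i\ell_i(f)\psi_i$. If $f$ also vanishes on the boundary of $F$, its coefficients on the proper subfaces of $F$ are zero, so $Af$ and $f$ have the same trace on $F$.

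The mean of $\sum_{i=1}^d\lambda_i^2$ over $F$ with weight $b_F^a$ is $(a+2)/(d(a+1)+1)$. Put
\[
h=\sum_{i=1}^d\lambda_i^2-\frac3{2d+1}.
\]
With weight $b_F$, this function is orthogonal on $F$ to $1$, and by symmetry to each $\lambda_i$. So $h|_F\in\V_F^2$. With weight $b_F^2$ its mean is $\frac4{3d+1}-\frac3{2d+1}$, which is nonzero for $d\ge2$. The functions $f=b_F$ and $g=b_Fh$ lie in $\T(n)$, and \eqref{eq:facet} gives
\[
(Af,g)=\gamma_0\,(b_F^2,h)_F,\qquad (f,Ag)=\gamma_2\,(b_F^2,h)_F .
\]
Since $\gamma_0\ne\gamma_2$, this contradicts the symmetry of $A$.
\end{proof}

The same bounds hold for symmetric matrices with one block per face, because a change of basis within each face diagonalizes them.

\subsection{A Positive $(p-d-1)$-exact Diagonal Method}

We construct the functionals $\ell_i$ first and take the dual basis. It suffices to arrange that
\begin{equation}\label{eq:form}
(u,g)=\sum_iD_i\,\ell_i(u)\,\ell_i(g)\qquad\text{for all }u\in\T(p),\ g\in\T(k),
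\end{equation}
since $u=\psi_i$ then gives \eqref{eq:exact}. We split $(u,g)$ into a sum of forms on the faces and diagonalize each one.

\begin{lemma}\label{lem:face}
Let $X$ be a subspace of $\T_G(p)$, and let $\mu$ be a bilinear form on $\T_G(p)\times X$. Assume that
\begin{enumerate}
\item[(a)] $\mu$ is symmetric and nondegenerate on $X\times X$;
\item[(b)] no nonzero $g\in X$ satisfies $\mu(u,g)=0$ for all $u\in\B_G(p)$.
\end{enumerate}
Then $\mu(u,g)=\sum_iD_i\ell_i(u)\ell_i(g)$ on $\T_G(p)\times X$, where $D_i\ne0$ and the $\ell_i$ restrict to a basis of the dual of $\B_G(p)$. If $\mu$ is positive definite on $X$, then all $D_i>0$.
\end{lemma}

\begin{proof}
Choose a basis $g_i$ of $X$ with $\mu(g_i,g_j)=D_i\delta_{ij}$, and put $\ell_i=\mu(\cdot,g_i)/D_i$. The formula holds, and by (b) these functionals are independent on $\B_G(p)$. Their common kernel $Z$ in $\B_G(p)$ meets $X$ only in $0$. A basis of the dual of $Z$ therefore extends to functionals on $\T_G(p)$ that vanish on $X$. Append these, with $D_i=1$.
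\end{proof}

\begin{proposition}\label{prop:lower}
For every $p\ge d+1$ there is a positive $(p-d-1)$-exact diagonal pseudo-mass matrix.
\end{proposition}

\begin{proof}
Let $k=p-d-1$, and set
\[
\mu_G=\varepsilon\,(\cdot,\cdot)_G\quad(G\ne K),\qquad \mu_K=(\cdot,\cdot)-\varepsilon\sum_{G\ne K}(\cdot,\cdot)_G .
\]
For small $\varepsilon>0$, every $\mu_G$ is positive definite on $X=\T_G(k)$. For nonzero $g\in X$ we have $b_Gg\in\B_G(p)$ and $\mu_G(b_Gg,g)>0$. Apply Lemma~\ref{lem:face} on each face and add the results to get \eqref{eq:form}.
\end{proof}

\subsection{Attaining $p-d$ at Low Order}

When $k=n=p-d$, there are too few interior functions for the preceding argument. The interior form must then vanish on $\V$, and we look for it directly. Assume $n\ge1$.

\subsubsection{Reduction to a Linear System}

Identify $\T(n)$ with the space $\mathcal H_n$ of homogeneous polynomials of degree $n$ in $\lambda_0,\dots,\lambda_d$. The scaled inner product $\Gamma=\frac{(2n+d)!}{d!}(\cdot,\cdot)$ satisfies $\Gamma(\lambda^\alpha,\lambda^\beta)=(\alpha+\beta)!$ on $\mathcal H_n$. With $\one=(1,\dots,1)$, put
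\[
\phi_\alpha=\frac{\lambda^\alpha}{\alpha!\,(\alpha+\one)!},\qquad
\Delta=\sum_i(\lambda_i\partial_i^2+2\partial_i),\qquad\text{so that}\quad
\Delta\phi_\alpha=\sum_{i:\,\alpha_i>0}\phi_{\alpha-e_i}.
\]

The map $\Delta:\mathcal H_n\to\mathcal H_{n-1}$ is onto and has kernel $\V$. This is a form of the classical link between orthogonal polynomials on the simplex and harmonic polynomials \cite{DX}. To check it, define $[\lambda^\alpha,\lambda^\beta]=(\alpha+\beta+\one)!$. For homogeneous $f$ and $g$, the number $[f,g]$ is a positive multiple of $(b_Kf,g)$, and a calculation on monomials gives
\[
[\Delta f,g]-[f,\Delta g]=(\deg f-\deg g)\,[f,g].
\]
If $\Delta f=0$, induction on $\deg g<n$ shows that $f\in\V$. Counting dimensions gives the rest.

We seek a symmetric bilinear form $H$ on $\mathcal H_{n-1}$, invariant under permutations of the vertices, such that $H(\Delta\phi_\alpha,\Delta\phi_\beta)=\Gamma(\phi_\alpha,\phi_\beta)$ whenever $\alpha+\beta$ has no zero entry. Writing $H_{\alpha,\beta}=H(\phi_\alpha,\phi_\beta)$, this is the system
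\begin{equation}\label{eq:H}
\sum_{i:\,\alpha_i>0}\ \sum_{j:\,\beta_j>0}H_{\alpha-e_i,\,\beta-e_j}
=\prod_{i=0}^d\frac{(\alpha_i+\beta_i)!}{\alpha_i!\,(\alpha_i+1)!\,\beta_i!\,(\beta_i+1)!},
\qquad |\alpha|=|\beta|=n,\quad \alpha+\beta\ge\one .
\end{equation}
Given a solution, define a symmetric form $B_F$ on $\T_F(n)$ for each facet $F$. For $\alpha,\beta$ supported on $F$, put
\[
B_F(\phi_\alpha,\phi_\beta)=\frac{\Gamma(\phi_\alpha,\phi_\beta)-H(\Delta\phi_\alpha,\Delta\phi_\beta)}{\#\{i:\alpha_i+\beta_i=0\}} .
\]
Then
\begin{equation}\label{eq:split}
\Gamma(u,g)=H(\Delta u,\Delta g)+\sum_FB_F(u,g)\qquad\text{for }u,g\in\T(n).
\end{equation}

\begin{proposition}\label{prop:crit}
If \eqref{eq:H} has a nondegenerate, symmetric, invariant solution $H$, then an $n$-exact diagonal pseudo-mass matrix exists. If $H$ and $B_F$ are positive definite, the matrix can be taken positive.
\end{proposition}

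\begin{proof}
We first extend $B_F$ to $\T_F(p)\times\T_F(n)$ so that
\begin{equation}\label{eq:ext}
\Gamma(u,q)=\sum_FB_F(u,q)\qquad\text{for }u\in\T(p),\ q\in\V.
\end{equation}
Fix $q\in\V$ and consider two subspaces of $\bigoplus_F\T_F(p)$. The first consists of the boundary traces of $\T(p)$. On it $\Gamma(\cdot,q)$ is well defined, because a polynomial with zero trace lies in $b_K\T(n-1)$. The second is $\bigoplus_F\T_F(n)$, on which $\sum_FB_F(\cdot,q)$ is defined. An element of both subspaces has Bernstein coefficients of degree $n$ that match across facets, so it is the trace of an element of $\T(n)$. By \eqref{eq:split} the two functionals agree there. They therefore have a common extension, which we choose linear in $q$ and then average over permutations of the vertices. Identifying $\V$ with $\T_F(n)$ by Lemma~\ref{lem:facet} gives \eqref{eq:ext}.

For $q,q'\in\V$, equation \eqref{eq:ext} gives $B_F(b_Fq,q')=\Gamma(b_Fq,q')$. This has two consequences. First, $B_F$ satisfies condition (b) of Lemma~\ref{lem:face} with $X=\T_F(n)$. Second, $B_F$ is nondegenerate on $\B_F(n)$. Indeed, by \eqref{eq:facet}, $B_F(b_Fh,g)$ is a positive constant times $(b_F\gamma h,g)_F$, where $\gamma$ multiplies $\V_F^j$ by $\gamma_j$ and so maps $\T_F(n-d)$ bijectively onto itself.

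Now define forms on $\T_G(p)\times\T_G(n)$ by
\[
\mu_G=\varepsilon(\cdot,\cdot)_G\quad(|G|<d),\qquad
\mu_F=B_F-\varepsilon\sum_{G\subsetneq F}\frac{(\cdot,\cdot)_G}{d+1-|G|},\qquad
\mu_K=\Gamma-\sum_FB_F .
\]
A face $G$ lies in $d+1-|G|$ facets, so these forms add up to $\Gamma$. For $|G|<d$, Lemma~\ref{lem:face} applies with $X=\T_G(n)$ as before.

The sum in $\mu_F$ is positive semidefinite on $\T_F(n)$ with kernel $\B_F(n)$. Since $B_F$ is nondegenerate on that kernel, the determinant of $\mu_F$ on $\T_F(n)$ is a nonzero polynomial in $\varepsilon$. So for small $\varepsilon>0$ the lemma applies to $\mu_F$, which is positive definite if $B_F$ is.

Finally, $\mu_K$ vanishes on $\T(p)\times\V$ and equals $H(\Delta\cdot,\Delta\cdot)$ on $\T(n)\times\T(n)$. It is therefore nondegenerate on $X=\T(n-1)$, and positive definite there if $H$ is. Condition (b) holds because $\mu_K(b_Kg,g)=\Gamma(b_Kg,g)$. Here $\dim X=\dim\B_K(p)$, so the lemma appends no functionals. The functionals $\mu_K(\cdot,g_i)/D_i$ vanish on $\V$ by symmetry, so the formula of the lemma holds for all $g\in\T(n)$. Adding over the faces and rescaling $D$ gives \eqref{eq:form} with $k=n$.
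\end{proof}

\subsubsection{Triangles}

\begin{proposition}\label{prop:tri}
For $d=2$ and $p=3,4,5$ there is a positive $(p-2)$-exact diagonal pseudo-mass matrix.
\end{proposition}

\begin{proof}
Let $I$ be the identity matrix and $J$ the $3\times3$ matrix of ones. On an edge, order the $\phi_\alpha$ by decreasing first exponent. We use the following forms.

For $n=1$, the system \eqref{eq:H} is empty. Take $H=\frac14$, which gives $B_F=\frac18I$.

For $n=2$, take
\[
H=\frac1{48}(2I+J),\qquad\text{which gives}\quad
B_F=\frac1{288}\begin{pmatrix}15&12&2\\12&24&12\\2&12&15\end{pmatrix}.
\]
Up to symmetry, \eqref{eq:H} consists of the equations for $(\alpha,\beta)=(200,011)$ and $(110,101)$. Both sides equal $2/48$ and $6/48$, respectively.

For $n=3$, with the indices ordered as $200,020,002,011,101,110$, take
\[
H=\frac1{864}\begin{pmatrix}12I+J&8J-6I\\8J-6I&15I+7J\end{pmatrix},\qquad\text{which gives}\quad
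B_F=\frac1{1728}\begin{pmatrix}17&18&6&1\\18&42&30&6\\6&30&42&18\\1&6&18&17\end{pmatrix}.
\]
Up to symmetry there are seven equations. The common value of the two sides, times $864$, is
\[
\begin{array}{c|ccccccc}
\alpha&300&300&210&210&210&210&111\\
\beta&021&111&201&102&012&111&111\\\hline
&3&18&36&18&12&54&108
\end{array}
\]

All these matrices are positive definite. For $n\le2$ this is immediate from their leading minors. For $n=3$, the eigenspaces of $J$ split $864H$ into the blocks
$\left(\begin{smallmatrix}15&18\\18&36\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}12&-6\\-6&15\end{smallmatrix}\right)$, and parity splits $1728B_F$ into
$\left(\begin{smallmatrix}18&24\\24&72\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}16&12\\12&12\end{smallmatrix}\right)$. Proposition~\ref{prop:crit} applies.
\end{proof}

\subsubsection{Higher Dimensions}

\begin{proposition}\label{prop:high}
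A $(p-d)$-exact diagonal pseudo-mass matrix exists for $d<p\le2d-1$. One also exists for $d=3$ and $p=6,7$.
\end{proposition}

\begin{proof}
Let $n\le d-1$. We show that the tensors $\Delta\phi_\alpha\otimes\Delta\phi_\beta$ with $\alpha+\beta\ge\one$ are linearly independent, so that \eqref{eq:H} is solvable. Replace $\phi_\alpha\otimes\phi_\beta$ by $\xi^\alpha\eta^\beta/(\alpha!\beta!)$. Then $\Delta$ becomes differentiation in the direction $\one$. A linear relation becomes a polynomial $S(\xi,\eta)$ of bidegree $(n,n)$ that vanishes whenever $\xi_i=\eta_i=0$ for some $i$ and satisfies $\partial_s\partial_tS(\xi-s\one,\eta-t\one)=0$. Hence
\[
S(\xi-s\one,\eta-t\one)=f(s)-g(t),\qquad \omega_i:=f(\xi_i)=g(\eta_i),
\]
where $f(s)=S(\xi-s\one,\eta)$ and $g$ have degree at most $n$ and coefficients in $\mathbb R[\xi,\eta]$. We have $\omega_i=\omega_j$ whenever $\xi_i=\xi_j$ or $\eta_i=\eta_j$. Therefore
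\[
\omega_0-\omega_1=(\xi_0-\xi_1)(\eta_0-\eta_1)\,h,
\]
where $\deg h\le2n-2$, and for each $l\ge2$ the polynomial $h$ vanishes when $z_l=(\xi_l,\eta_l)$ equals $(\xi_0,\eta_1)$ or $(\xi_1,\eta_0)$.

A nonzero polynomial with this property for $m$ points $z_l$ has degree at least $2m$, by induction on $m$. If it has degree at least $2$ in the last point $z_l$, pass to a nonzero coefficient of a monomial of degree at least $2$ in $z_l$. Otherwise it is affine in $z_l$, and so it equals
\[
\bigl[(\xi_l-\xi_0)(\eta_0-\eta_1)-(\eta_l-\eta_1)(\xi_1-\xi_0)\bigr]\,h'
\]
with $h'$ independent of $z_l$; pass to $h'$. In both cases the degree drops by at least $2$ and the property persists for the other points.

Here $m=d-1>n-1$, so $h=0$. In the same way all the $\omega_i$ coincide. Since $n\le d$, the polynomials $f$ and $g$ are the same constant, and $S=0$.

So \eqref{eq:H} has a solution, which averaging makes symmetric and invariant. The diagonal entries $H_{\alpha,\alpha}$ do not occur in \eqref{eq:H}, because $\alpha-e_i=\beta-e_j$ implies that $\alpha+\beta$ has at most $n+1\le d$ nonzero entries. Adding a large multiple of the identity makes $H$ nondegenerate.

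For $d=3$ and $n=3,4$, Table~\ref{tab} gives solutions of \eqref{eq:H}. The entry $\tau$ does not occur in the equations. Hence $H$ is nondegenerate for large $\tau$ provided that its block on the monomials other than the pure powers is nonsingular.

For $n=3$ the scaled block has eigenvalues $27$, $9$ and $3$. For $n=4$ it has size $16$. Label the indices of type $2100$ by the positions $(i,j)$ of $2$ and $1$, and those of type $1110$ by the position $l$ of $0$. On the two vectors that are constant on one type and zero on the other, and on the three vectors $(x_i)$, $(x_j)$, $(x_l)$ formed from any nonzero $x\in\mathbb R^4$ with zero sum, the scaled block acts by
\[
\begin{pmatrix}14499&7290\\21870&14580\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}6337&1715&-2068\\2954&2620&-1706\\-4498&-3050&4612\end{pmatrix},
\]
respectively. The determinants are $51963120$ and $27655927200$. On symmetric and antisymmetric arrays $(x_{ij})_{i\ne j}$ with zero row sums it acts as $4050$ and $810$. This accounts for $2+9+2+3=16$ dimensions. In all cases Proposition~\ref{prop:crit} applies.
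\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|l|l}
\hline
&$\alpha$&$\beta$: value\\\hline
$n=3$, entries&2000&2000: $\tau$;\ 0200: 1;\ 1100: 4;\ 0110: 1\\
&1100&1100: 10;\ 1010: 4;\ 0011: 1\\\hline
$n=3$, equations&3000&0111: 3\\
&2100&0021: 4;\ 0111: 12;\ 1011: 18\\
&1110&0111: 36\\\hline
$n=4$, entries&3000&3000: $\tau$;\ 0300: 45;\ 2100: 1482;\ 1200: 444;\ 0210: 90;\\
&&1110: 762;\ 0111: 144\\
&2100&2100: 4325;\ 1200: 2848;\ 2010: 1657;\ 0120: 418;\ 1020: 704;\\
&&0021: 180;\ 0111: 698;\ 1011: 1060;\ 1110: 2766\\
&1110&1110: 7104;\ 1101: 2492\\\hline
$n=4$, equations&4000&0211: 324;\ 1111: 2430\\
&3100&0031: 405;\ 0022: 540;\ 2011: 8100;\ 0211: 2430;\\
&&1021: 3240;\ 0121: 1620;\ 1111: 9720\\
&2200&0022: 720;\ 2011: 6480;\ 1021: 3240;\ 1111: 14580\\
&2110&0112: 6480;\ 0211: 9720;\ 2101: 19440;\ 1201: 14580;\ 1111: 29160\\
&1111&1111: 58320\\\hline
\end{tabular}
\caption{Solutions of \eqref{eq:H} on the tetrahedron, up to permutation and transposition. The ``entries'' are $H_{\alpha,\beta}$. The ``equations'' list every instance of \eqref{eq:H} with the common value of its two sides. All values are multiplied by $576$ for $n=3$ and by $933120$ for $n=4$.}\label{tab}
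\end{table}

\subsection{The Optimal Degree of Exactness}

\begin{theorem}\label{thm:main}
On triangles,
\[
k^*(p,2)=\begin{cases}p-2,&2\le p\le5,\\ p-3,&p\ge6,\end{cases}
\]
and the optimum is always attained by a positive diagonal matrix. For $d\ge3$ the following hold.
\begin{enumerate}
\item[(i)] If $p\ge2d+2$, then $k^*(p,d)=p-d-1$, and this is attained by a positive matrix.
\item[(ii)] If $d\le p\le2d-1$, or if $d=3$ and $p\in\{6,7\}$, then $k^*(p,d)=p-d$.
\item[(iii)] If $d\ge4$ and $p\in\{2d,2d+1\}$, then $p-d-1\le k^*(p,d)\le p-d$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper}. The lower bounds come from the Bernstein basis when $p=d$, and otherwise from Propositions~\ref{prop:lower}, \ref{prop:tri} and \ref{prop:high}.
\end{proof}

For $p<d$ we have $k^*=0$: the function belonging to a face $G$ with $|G|=p$ is a multiple of $b_G$, and it is not orthogonal to $\lambda_i$ for $v_i\notin G$.

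As with the enriched nodal elements of \cite{GMV}, exactness of degree $p-2$ is enough for optimal convergence. We include the standard argument for the heat equation. Let $V_h$ be the continuous piecewise $\T(p)$ space with zero boundary values on a shape-regular triangulation of a convex polygon. Let $I_h$ be Lagrange interpolation, let $a(u,v)=\int\nabla u\cdot\nabla v$, and let $\|\cdot\|$ be the $L_2$ norm.

\begin{corollary}
Let $p\in\{3,4,5\}$, and let $m_h$ be the assembled diagonal form from Proposition~\ref{prop:tri}. Let $u$ be a smooth solution of $u_t=\nabla^2u+g$ with zero boundary values. Define $u_h(t)\in V_h$ by $u_h(0)=I_hu(0)$ and $m_h(\partial_tu_h,v)+a(u_h,v)=\int gv$ for all $v\in V_h$. Then $\|u-u_h\|\le Ch^{p+1}$ on bounded time intervals.
\end{corollary}

\begin{proof}
By scaling, $m_h$ is uniformly equivalent to the $L_2$ inner product. Let $\Pi$ be the elementwise $L_2$ projection onto $\T(p-2)$. By \eqref{eq:form} and symmetry, $\sigma(w,v)=m_h(w,v)-\int wv$ satisfies $|\sigma(w,v)|\le C\|w-\Pi w\|\,\|v-\Pi v\|$.

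Let $R_h$ be the Ritz projection, and define $\delta\in V_h$ by $a(\delta,v)=-\sigma(I_hu_t,v)$. Let $-\nabla^2z=\delta$ with zero boundary values. Since $p-2\ge1$, elliptic regularity gives $\|R_hz-\Pi R_hz\|\le Ch^2\|\delta\|$. Hence
\[
\|\delta\|^2=-\sigma(I_hu_t,R_hz)\le Ch^{p-1}h^2\|\delta\|,
\]
and the same bound holds for $\delta_t$. So $w=R_hu+\delta$ satisfies $\|w-u\|+\|w_t-u_t\|\le Ch^{p+1}$. The error $e=u_h-w$ obeys
\[
m_h(e_t,v)+a(e,v)=\int(u_t-I_hu_t)\,v+m_h(I_hu_t-w_t,v)\le Ch^{p+1}\|v\|.
\]
Take $v=e$ and integrate in time.
\end{proof}

\section{A Lower-Triangular Method for Every Degree}

Let $d=2$ and $p\ge2$ until Section~\ref{sec:3d}. The idea is to recover $f\in\T(p-1)$ by alternating between moments along the edges and tangential derivatives at the vertices. Knowing one kind of datum on all three edges makes the next datum of the other kind locally computable.

\subsection{Defining the Edge Functions}

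Parametrize each edge by $s\in[0,1]$. Write $\tilde u(s)=u(1-s)$ and $b=s(1-s)$, and let $\B(j)$ be the polynomials of degree at most $j$ that vanish at both ends. We use two families.
\begin{itemize}
\item For $r\ge1$, $\chi_r$ is a nonzero element of $\B(r+1)$ orthogonal to $\B(r)$ in $L_2(0,1)$. These are the Dubiner edge modes used in \cite{AH}, and $\tilde\chi_r=(-1)^{r-1}\chi_r$.
\item For $0\le r\le p-1$, $t_r\in(1-\rho)\spn\{\rho^r,\dots,\rho^{p-1}\}$ is defined by $\langle t_r,\rho^i\rangle=\delta_{ir}$ for $r\le i\le p-1$. The defining system is a Gram system, so $t_r$ exists and is unique.
\end{itemize}
For $1\le j\le p-1$, define $g_j\in\B(p)$ and functionals $\Lambda_j$ by
\[
\begin{array}{lll}
g_j=\chi_r,&\Lambda_j(u)=\int_0^1u\chi_r\,ds,&\text{if }j=3r-2,\\[3pt]
g_j=t_r+(-1)^{j-1}\tilde t_r,\quad&\Lambda_j(u)=u^{(r)}(0)+(-1)^{j-1}\tilde u^{(r)}(0),\quad&\text{if }j=3r-1\text{ or }3r.
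\end{array}
\]
Both $g_j$ and $\Lambda_j$ have parity $(-1)^{j-1}$ under $s\mapsto1-s$.

\begin{lemma}\label{lem:test}
For each edge $E$ and each $j\le p-1$ there is $\varphi_{E,j}\in b_E\T(p-2)$ with trace $g_j$ on $E$ such that
\[
(f,\varphi_{E,j})=c_j\,\Lambda_j(f|_E)
\]
whenever $f\in\T(p-1)$ vanishes at the vertices and $\Lambda_1,\dots,\Lambda_{j-1}$ annihilate all three of its edge traces. The constant $c_j>0$ does not depend on $E$.
\end{lemma}

\begin{proof}
Let $3r-2\le j\le3r$. The derivatives of order less than $r$ of each trace of $f$ vanish at both ends. In warped coordinates about any vertex, $f_i(0)$ and $f_i(1)$ are the Taylor coefficients of $f$ along the two edges through that vertex. Hence
\begin{equation}\label{eq:low}
f_i\in\B(i)\quad\text{and}\quad (f_i,\chi_r)_F=0\qquad\text{for }i<r.
\end{equation}
By Lemma~\ref{lem:radial}, choose $R\in\spn\{\rho^{r+1},\dots,\rho^p\}$ with $\langle R,\rho^i\rangle=1$ for $r\le i\le p-1$. Then $R(1)>0$.

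If $j=3r-2$, use the vertex opposite $E$ and take $\varphi_{E,j}=R(\rho)\chi_r(\theta)/R(1)$. By \eqref{eq:cone} and \eqref{eq:low}, $(f,\varphi_{E,j})=(f,\chi_r)_E/R(1)$.

Otherwise, the traces of $f$ are also orthogonal to $\chi_r$. Use the end $s=0$ of $E$ as the vertex, so that $E=\{\theta=0\}$ and $s=\rho$ on $E$. Let $\zeta\in(1-\theta)\T_F(r)$ satisfy $(\zeta,g)_F=g(0)$ for all $g\in\T_F(r)$. The choice $g=\zeta/(1-\theta)$ shows that $\zeta(0)>0$. Write $\zeta=\zeta_0+a\chi_r$ with $\deg\zeta_0\le r$. By \eqref{eq:low}, $(f_i,\zeta_0)_F=0$ for $i<r$.

By Lemma~\ref{lem:radial}, and after adding a multiple of $R$, there are $S\in\spn\{\rho^{r+1},\dots,\rho^p\}$ and $\kappa\in\mathbb R$ with
\[
S(1)=0,\qquad \langle S,\rho^i\rangle=\delta_{ir}+\kappa\quad(r\le i\le p-1).
\]
The function
\[
\varphi=\bigl[t_r(\rho)\zeta_0(\theta)+aS(\rho)\chi_r(\theta)\bigr]/\zeta(0)
\]
lies in $\T(p)$, vanishes on the edges $\rho=1$ and $\theta=1$, and has trace $t_r$ on $E$. By \eqref{eq:cone},
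\[
\zeta(0)\,(f,\varphi)=(f_r,\zeta_0)_F+a(f_r,\chi_r)_F+a\kappa\,(f,\chi_r)_F=f_r(0)=\frac{(f|_E)^{(r)}(0)}{r!}.
\]
To obtain $\varphi_{E,j}$, add $(-1)^{j-1}$ times the image of $\varphi$ under the exchange of the ends of $E$.
\end{proof}

These test functions must also serve as trial functions, with nonzero pivots. The next lemma ensures this.

\begin{lemma}\label{lem:minor}
For every $N\le p-1$, the matrix $[\Lambda_i(g_j)]_{i,j\le N}$ is nonsingular.
\end{lemma}

\begin{proof}
Let $P_m$ be the Legendre polynomials on $[0,1]$ with $P_m(0)=1$. For $m\ge2$ put
\[
U_m=\frac{P_{m-2}-P_m}{4m-2},\qquad \nu_m=m(m-1).
\]
These integrated Legendre polynomials satisfy $-bU_m''=\nu_mU_m$ and $U_m'(0)=1$. They have parity $(-1)^m$, are orthogonal for the weight $1/b$, and $U_2,\dots,U_p$ span $\B(p)$. The differential equation gives the recursion $x_{i+1}=x_i\,(i(i-1)-\nu_m)/(i(i+1))$ for the Taylor coefficients of $U_m$ at $0$. So the coefficient of $s^i$ is a polynomial in $\nu_m$, of exact degree $i-1$ for $U_m$ and of exact degree $i$ for $U_m/b$.

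Let $r\ge1$. By definition, $\int_0^1t_rs^i\,ds$ is zero for $r+2\le i\le p$ and nonzero for $i=r+1$. Hence, for $2\le m\le p+2$, the integral $\int_0^1 t_rU_m/b\,ds$ is given by a polynomial in $\nu_m$ of exact degree $r+1$. It vanishes at $m=p+1$ and $m=p+2$, because $t_r\in\B(p)$. Therefore
\begin{equation}\label{eq:tr}
t_r=\sum_{m=2}^pw_mQ_r(\nu_m)\,U_m,\qquad \deg Q_r=r-1,\qquad
w_m=\frac{(\nu_{p+1}-\nu_m)(\nu_{p+2}-\nu_m)}{\int_0^1U_m^2/b\,ds}>0 .
\end{equation}

The matrix in the lemma splits by parity, so fix a parity $\epsilon=\pm1$. Let $\chi_1,\dots,\chi_a$ be all the $\chi_r$ among $g_1,\dots,g_N$. The $g_j$ of parity $\epsilon$ are those of $\chi_1,\dots,\chi_a$ with that parity, together with $t_r+\epsilon\tilde t_r$ for $1\le r\le q$, say. Suppose that a combination
\[
u=\chi+\sum_{r=1}^qy_r(t_r+\epsilon\tilde t_r),\qquad \chi\in\B(a+1)\text{ of parity }\epsilon,
\]
is annihilated by $\Lambda_1,\dots,\Lambda_N$. Write $u=\sum u_mU_m$, where $m$ runs over the integers in $[2,p]$ with $(-1)^m=\epsilon$. Three facts follow.
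\begin{enumerate}
\item[(1)] We have $\sum_m u_m\pi(\nu_m)=0$ for every polynomial $\pi$ of degree less than $q$. This restates $u'(0)=\dots=u^{(q)}(0)=0$.
\item[(2)] For $m\ge a+2$, equation \eqref{eq:tr} gives $u_m=w_mQ(\nu_m)$, where $Q=2\sum y_rQ_r$ has degree less than $q$. There are at least $q$ such indices $m$. Indeed, there are as many indices $m$ as there are $j\le p-1$ of parity $\epsilon$, and those with $m\le a+1$ are as many as the $\chi_r$, $r\le a$, of that parity.
\item[(3)] The $u_m$ with $m\le a+3$ are positive multiples of one real number. Indeed, $u$ is orthogonal to $U_2,\dots,U_{a+1}$ in $L_2(0,1)$, so $\int_0^1 uP_i\,ds$ has the same value $c$ for all $i\le a+1$ of parity $\epsilon$. With $\hat u_m=u_m/(4m-2)$, and $\hat u_m=0$ for $m\notin[2,p]$, this says that $\hat u_{i+2}-\hat u_i=(2i+1)c$ for these $i$.
\end{enumerate}

Suppose $Q\ne0$, and let $m_0\le a+3$ be the smallest index in (2). Let $\pi(\nu)$ be the product of the factors $\nu-z$ over the real roots $z>\nu_{m_0}$ of $Q$, with multiplicity. Choose its sign so that $Q\pi\ge0$ on $[\nu_{m_0},\infty)$. Then $u_m\pi(\nu_m)\ge0$ for $m\ge m_0$, and the inequality is strict for some $m$ because $Q$ has fewer than $q$ roots. The polynomial $\pi$ has constant sign on $(-\infty,\nu_{m_0}]$, so by (3) the inequality also holds for $m<m_0$. This contradicts (1).

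Hence $Q=0$, and all $y_r=0$. Then $u=\chi$ lies in $\B(a+1)$ and is orthogonal to that space, so $\chi=0$.
\end{proof}

\subsection{Defining the Basis and $L$}

\begin{theorem}\label{thm:LT}
For every $p\ge2$ the triangle has a continuous basis with a $(p-1)$-exact lower-triangular pseudo-mass matrix $L$. On any conforming triangulation, the assembled matrix is inverted by $p+1$ sweeps. Each sweep divides by diagonal entries and uses only values from earlier sweeps on adjacent elements. No lower-triangular matrix is $p$-exact.
\end{theorem}

\begin{proof}
For a vertex $v$ take $\psi_v=t_0(\rho)$, in warped coordinates about $v$; up to scaling these are Helenbrook's vertex functions \cite{H}. We have $t_0(0)=\langle t_0,t_0/(1-\rho)\rangle>0$. For $f\in\T(p-1)$, equation \eqref{eq:cone} gives $(f,\psi_v)=f(v)=t_0(0)\,\ell_v(f)$. So the vertex rows are diagonal.

By Lemma~\ref{lem:minor} there are unique combinations $\hat g_j=g_j+\sum_{i<j}a_{ji}g_i$ with $\Lambda_i(\hat g_j)=0$ for $i<j$, and they satisfy $\Lambda_j(\hat g_j)\ne0$. They form a basis of $\B(p)$. The edge functions are
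\[
\psi_{E,j}=\varphi_{E,j}+\sum_{i<j}a_{ji}\varphi_{E,i}.
\]
For the interior functions take an orthogonal basis of $\B_K(p)$. Order the basis in $p+1$ groups: the vertex functions, the edge functions with $j=1,\dots,p-1$ in turn, and the interior functions.

Suppose that $f\in\T(p-1)$ has zero coefficients in all groups before edge group $j$. Each trace of $f$ is then a combination of $\hat g_j,\dots,\hat g_{p-1}$, so it is annihilated by $\Lambda_1,\dots,\Lambda_{j-1}$. Lemma~\ref{lem:test}, applied to $\varphi_{E,1},\dots,\varphi_{E,j}$, gives
\[
(f,\psi_{E,j})=c_j\Lambda_j(f|_E)=c_j\Lambda_j(\hat g_j)\,\ell_{E,j}(f).
\]
So on all of $\T(p-1)$ the functional $(\cdot,\psi_{E,j})-c_j\Lambda_j(\hat g_j)\ell_{E,j}$ is a linear combination of coefficients from earlier groups. This defines the row of $L$ for $\psi_{E,j}$, with nonzero diagonal entry. For the interior rows use the exact mass matrix. Then \eqref{eq:exact} holds with $k=p-1$, and the block of each group with itself is diagonal.

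On a mesh, orient each edge once. The traces $t_0$ and $\hat g_j$ are the same from both sides, so the basis is conforming. Ordering the global unknowns in the same groups preserves the structure of $L$. Each diagonal entry is multiplied by a sum of element areas and so remains nonzero.

Finally, a $p$-exact matrix is the true mass matrix. If it were lower triangular, it would be diagonal by symmetry, contrary to Theorem~\ref{thm:upper}.
\end{proof}

As a check, take $p=3$ and $\chi_1=b$. The first function on the edge opposite $v_0$ is $\lambda_1\lambda_2(1-\frac72\lambda_0)$. On a triangle of area $2$ its diagonal entry is $\frac1{90}$, and that of a vertex function scaled to have value $1$ is $\frac1{30}$. These agree with the values in \cite{AH}.

\subsection{No $(p-1)$-exact Lower-Triangular Method for $d\ge3$}\label{sec:3d}

\begin{theorem}\label{thm:noLT}
Let $d\ge3$ and $p\ge3$. No continuous basis of $\T(p)$, in any order, has a $(p-1)$-exact lower-triangular pseudo-mass matrix.
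\end{theorem}

\begin{proof}
Suppose there is one. Let $\psi_j$ be the first basis function whose face $G$ is neither a vertex nor $K$. Let $Y$ be the space of $f\in\T(p-1)$ that vanish on $G$ and at every vertex. On $Y$, the rows of \eqref{eq:exact} up to row $j$ involve only the coefficients of interior functions preceding $\psi_j$. Use the rows of those functions to eliminate them from row $j$. This produces a function $\psi$, equal to $\psi_j$ plus interior functions, that is orthogonal to $Y$. We have $\psi=b_G\varphi$ with $0\ne\varphi\in\T(p-|G|)$.

Choose $v_i\notin G$. If $|G|\ge3$, then $f=\lambda_i\lambda_l\varphi$ lies in $Y$ for any $l\ne i$, and $(f,\psi)>0$. This is a contradiction.

If $|G|=2$, then $\lambda_ig\in Y$ for every $g\in\T(p-2)$ with $g(v_i)=0$. So $\varphi$ is orthogonal to this hyperplane of $\T(p-2)$ for the weight $b_G\lambda_i$, which determines $\varphi$ up to a factor. In warped coordinates about $v_i$ the weight is $\rho^2(1-\rho)b_G(\theta)$. Hence $\varphi$ is the polynomial in $\rho$ of degree at most $p-2$ that is orthogonal to $\rho,\dots,\rho^{p-2}$ for the weight $\rho^{d+1}(1-\rho)$. As $p\ge3$, it is a nonconstant function of $\lambda_i$ alone. But $d\ge3$, so there is a second vertex $v_{i'}\notin G$, and $\varphi$ is also a function of $\lambda_{i'}$ alone. This is impossible.
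\end{proof}

\section{Conclusion}

On triangles, the best diagonal pseudo-mass matrix is $(p-2)$-exact for $2\le p\le5$ and $(p-3)$-exact for $p\ge6$, and it can be chosen positive (Theorem~\ref{thm:main}). The best lower-triangular one is $(p-1)$-exact for every $p\ge2$ (Theorem~\ref{thm:LT}). On the $d$-simplex the diagonal optimum is $p-d-1$ for all $p\ge2d+2$.

Several points remain open. For $d\ge4$ and $p\in\{2d,2d+1\}$ we have determined $k^*$ only to within one. For $d\ge3$, the $(p-d)$-exact matrices of Proposition~\ref{prop:high} are not shown to be positive. The lower-triangular matrices are not symmetric, and we make no claim about the stability of time stepping with them. We have also not optimized the free parameters of the diagonal constructions for the size of the stable time step.

\begin{thebibliography}{99}
\bibitem{AJ} M. Ainsworth and S. Jiang, \emph{Preconditioning the mass matrix for high order finite element approximation on triangles}, SIAM J. Numer. Anal., 57 (2019), pp. 355--377.
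\bibitem{AH} J. M. Appleton and B. T. Helenbrook, \emph{A high-order lower-triangular pseudo-mass matrix for explicit time advancement of $hp$ triangular finite element methods}, arXiv:1906.10774, 2019.
\bibitem{CJRT} G. Cohen, P. Joly, J. E. Roberts and N. Tordjman, \emph{Higher order triangular finite elements with mass lumping for the wave equation}, SIAM J. Numer. Anal., 38 (2001), pp. 2047--2078.
\bibitem{D} M. Dubiner, \emph{Spectral methods on triangles and other domains}, J. Sci. Comput., 6 (1991), pp. 345--390.
\bibitem{DX} C. F. Dunkl and Y. Xu, \emph{Orthogonal Polynomials of Several Variables}, Cambridge University Press, 2001.
\bibitem{GMV} S. Geevers, W. A. Mulder and J. J. W. van der Vegt, \emph{New higher-order mass-lumped tetrahedral elements for wave propagation modelling}, SIAM J. Sci. Comput., 40 (2018), pp. A2830--A2857.
\bibitem{H} B. T. Helenbrook, \emph{On the existence of explicit $hp$-finite element methods using Gauss--Lobatto integration on the triangle}, SIAM J. Numer. Anal., 47 (2009), pp. 1304--1318.
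\bibitem{KS} G. E. Karniadakis and S. J. Sherwin, \emph{Spectral/hp Element Methods for Computational Fluid Dynamics}, 2nd ed., Oxford University Press, 2005.
\bibitem{KSW} O. A. Krzysik, B. S. Southworth and G. A. Wimmer, \emph{Broken-space additive Schwarz mass inverse approximations and (block) preconditioning}, arXiv:2607.12138, 2026.
\bibitem{Mu} W. A. Mulder, \emph{Quadrature rules for the mass and stiffness matrices of finite elements for the wave equation on the 2-, 3- and 4-simplex}, arXiv:2607.04995, 2026.
\bibitem{Xu} Y. Xu, \emph{On Gauss--Lobatto integration on the triangle}, arXiv:1007.4848, 2010.
\end{thebibliography}

\end{document}
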